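\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ha}{Harmonic Analysis Result}
\newtheorem{ep}{Euler Product Result}
\newtheorem{nt}{Number Theory Result}
\newtheorem{probres}{Probability Result}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title[An integral test for weighted Steinhaus sums]{An integral test and a pathwise formula for weighted Steinhaus random multiplicative sums}
\author{Claude}
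\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function. We determine all non-decreasing almost sure upper bounds for $\sum_{n\le x}f(n)/\sqrt n$, refining Hardy's law of the iterated logarithm to an integral test. This follows from an almost sure formula for the running maximum of the sum in terms of Euler products, accurate to a factor $(\log\log x)^{o(1)}$. We also show that the sum exceeds the largest central value of its partial Euler products by at most a factor $(\log\log x)^{1/4+o(1)}$, and that the exponent $1/4$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Attach to each prime $p$ an independent random variable $f(p)$, uniform on the unit circle. The completely multiplicative function with these values is the \emph{Steinhaus random multiplicative function}. We study
\[
M_f(x)=\sum_{n\le x}\frac{f(n)}{\sqrt n},\qquad M_f^*(x)=\max_{z\le x}|M_f(z)|,\qquad F_y(s)=\prod_{p\le y}\Bigl(1-\frac{f(p)}{p^s}\Bigr)^{-1},
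\]
and write $\log_k$ for the $k$th iterate of the logarithm.

Aymone, Heap and Zhao \cite{AHZ} used $M_f$ to model the zeta function on the critical line. They showed that almost surely $M_f(x)\ll(\log x)^{1/2+\eps}$, while for every $L$ the sum exceeds $\exp(L\sqrt{\log_2x})$ in modulus for arbitrarily large $x$. Hardy \cite{Hardy} then proved that almost surely
\begin{equation}\label{e:hardy}
\limsup_{x\to\infty}\frac{\log|M_f(x)|}{\sqrt{\log_2x\log_4x}}=1,
\end{equation}
which is the law obeyed by $F_x(1/2)$. To our knowledge this has not been refined since. It leaves a factor $\exp(o(\sqrt{\log_2x\log_4x}))$ undetermined. Our first result removes this uncertainty.

\begin{theorem}[Integral Test]\label{T:1}
Let $\Psi\colon[1,\infty)\to(0,\infty)$ be non-decreasing, and let $B$ be a standard Brownian motion. If almost surely $B(\frac12\log_2x)\le\log\Psi(x)$ for all large $x$, then $M_f(x)=o(\Psi(x))$ almost surely. Otherwise $\limsup_{x\to\infty}|M_f(x)|/\Psi(x)=\infty$ almost surely.

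In particular, if $\psi$ is positive, continuous and non-decreasing, then almost surely
\[
\limsup_{x\to\infty}\frac{|M_f(x)|}{\exp\bigl(\sqrt{\psi(\log_2x)\log_2x}\bigr)}=
\begin{cases}0&\text{if }\displaystyle\int^\infty\sqrt{\psi(s)}\,e^{-\psi(s)}\,\frac{ds}{s}<\infty,\\[2mm]
\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

For example, the bound
\[
M_f(x)\ll\exp\Bigl(\sqrt{\log_2x\,\bigl(\log_4x+\tfrac32\log_5x+a\log_6x\bigr)}\Bigr)
\]
holds almost surely when $a>1$ and fails almost surely when $a\le1$. In particular one cannot take $\eps=0$ in \cite[Theorem 1]{Hardy}.

No deterministic bound can follow the sum closely at every $x$, but the Euler product can. Define
\[
\mathcal E_f(x)=\sup_{e\le y\le x}\ \sup_{|t|\le1/2}\ \frac{|F_y(1/2+\ii t)|}{1+|t|\log y}\,\Bigl(1+\log\frac{\log x}{\log y}\Bigr)^{1/4}.
\]

\begin{theorem}[Pathwise Formula]\label{T:2}
Almost surely, as $x\to\infty$,
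\[
M_f^*(x)=\mathcal E_f(x)\,(\log_2x)^{o(1)}.
\]
\end{theorem}

This lets us measure the accuracy of the heuristic behind \eqref{e:hardy}, that the sum is governed by the Euler product at the central point.

\begin{theorem}[Comparison with the Central Value]\label{T:3}
Define $R_f(x)$ by
\[
M_f^*(x)=(\log_2x)^{R_f(x)}\max_{2\le y\le x}|F_y(1/2)|.
\]
Then almost surely $\liminf_{x\to\infty}R_f(x)=0$ and $\limsup_{x\to\infty}R_f(x)=1/4$. Moreover $R_f(x)\to1/4$ in probability.
\end{theorem}

It follows that, on a suitable probability space, almost surely
\begin{equation}\label{e:strong}
\log M_f^*(x)=\max_{T\le\frac12\log_2x}B(T)+O(\log_3x).
\end{equation}
Other laws for the Brownian maximum therefore transfer too. For instance, by Hirsch's test (see \cite{Revesz}), the lower limit of $(\log_3x)^a\log M_f^*(x)/\sqrt{\log_2x}$ is almost surely $0$ for $a\le1$ and $\infty$ for $a>1$. We do not determine the true size of the factor $(\log_2x)^{o(1)}$ in Theorem \ref{T:2}.

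The exponent $1/4$ is familiar from the unweighted problem. Harper \cite{HarperFluct} proved that $x^{-1/2}|\sum_{n\le x}f(n)|$ almost surely reaches $(\log_2x)^{1/4-\eps}$ for arbitrarily large $x$. After work of Lau, Tenenbaum and Wu \cite{LTW} and Caich \cite{Caich}, the matching upper bound was obtained by Durkan and Pearce-Crump \cite{DPC} and by Verreault \cite{Verreault}. Atherfold \cite{Atherfold} found the same exponent for weighted sums in the squarefree Rademacher model, where the central Euler product is small. Theorem \ref{T:2} says that in the weighted Steinhaus sum this phenomenon starts afresh from the peaks of the Euler product, and that nothing else contributes.

\subsection{Outline of the upper bound in Theorem \ref{T:2}}
We add the primes in blocks $e^j<\log p\le e^{j+1}$. As in \cite{Caich}, each block gives a martingale, and we control its quadratic variation by the combination of Doob's inequality and hypercontractivity used in \cite{DPC}. We apply this to one range of frequencies $t$ at a time. If the frequencies lie in an interval of length $e^{d-j}$, then maximising over $x$ costs about $\sqrt d$ rather than $\sqrt j$.

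To exploit this we show that, once boundedly many such intervals are deleted, the mean square of the Euler product is at most about $\mathcal E_f^2/d$. Here we treat $\log|F_y|$ as a branching random walk, following \cite{ABH}, and use ballot estimates as in \cite{HarperLow}. The moment calculation is of ``many-to-few'' type \cite{HR}. The splitting according to the size of $|t|$ comes from Gerspach \cite{Gerspach} and is also used in \cite{Hardy}.

\subsection{Outline of the lower bound in Theorem \ref{T:2}}
Following Harper \cite{HarperFluct}, we condition on the small primes and maximise a sum of independent variables over many values of $x$. We use Sudakov minoration, so we need only lower bounds for the distances between these sums. By Plancherel's theorem the squared distances are mean squares of the Euler product, which we restrict to a neighbourhood of the peak that determines $\mathcal E_f(x)$. All of them must be large at once, so we need a very strong lower tail bound. For this we adapt a concentration argument of Talagrand, which Carmona and Hu \cite{CH} applied to directed polymers.

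Theorems \ref{T:3} and \ref{T:1} are deduced in Section \ref{s:final}.

\section{Upper bound}

In almost sure statements, implied constants and the meaning of ``large'' may depend on the sample point. In bounds for probabilities and expectations they are deterministic. They may always depend on the fixed parameters $\eps$ and $q$. From now on $i,j,k,n$ are integers, and
\[
y_r=\exp(e^r),\qquad \I=[-\tfrac12,\tfrac12],\qquad m(u)=M_f(e^u),\qquad m^*(u)=M_f^*(e^u).
\]
We let $\F_j$ be generated by $f(p)$ for $p\le y_j$.

\subsection{Passing to a Gaussian field}
We use one fact about unweighted sums.

\begin{nt}[Caich \cite{Caich}]
For each $\eps>0$, almost surely $\sum_{\nu\le x}f(\nu)\ll\sqrt x(\log_2x)^{3/4+\eps}$ for large $x$.
\end{nt}

By partial summation, almost surely for all real $u,h$,
\begin{equation}\label{e:lip}
m(u+h)-m(u)\ll(1+|h|)\log(2+|u|+|h|).
\end{equation}

\begin{ep}[Saksman and Webb {\cite[Theorem 1.7]{SW}}]
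On a suitable probability space carrying $f$, there are independent standard complex Gaussians $g_p$, with $\E|g_p|^2=1$, such that almost surely
\[
\sup_{y\ge2}\,\sup_{t\in\I}\,\Bigl|\log F_y(1/2+\ii t)-\sum_{p\le y}\frac{g_p}{p^{1/2+\ii t}}\Bigr|<\infty.
\]
\end{ep}

The position of the unit interval is immaterial, since $f(\nu)\nu^{\ii\tau}$ is again a Steinhaus function. Each probability estimate below involves only $f$ or only $(g_p)$. We pass between the two in almost sure statements alone. Put
\[
G_r^\sigma(t)=\Re\sum_{p\le y_r}\frac{g_p}{p^{1/2+\sigma+\ii t}},\qquad G_r=G_r^0,\qquad H_r(t)=G_r(t)-\log(1+|t|e^r).
\]
When $\sigma>0$ we allow $r=\infty$, as the series and the Euler product then converge almost surely, locally uniformly. The same is true of $\sum_pf(p)^2p^{-2s}$ for $\Re s>1/4$. Hence $\log F_y(s)=\sum_{p\le y}f(p)p^{-s}+O(1)$ on compact subsets of $\Re s\ge1/2$, and Abel summation gives almost surely
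\begin{equation}\label{e:couple}
\log|F_{y_r}(1/2+\sigma+\ii t)|=G_r^\sigma(t)+O(1)\qquad(r\ge0,\ 0\le\sigma\le1,\ t\in\I).
\end{equation}
Define
\[
G_r^*=\sup_{0\le\rho\le r}G_\rho(0),\qquad H_r^*=\sup_{0\le\rho\le r,\ t\in\I}H_\rho(t),\qquad
\Lambda_r=\sup_{0\le\rho\le r,\ t\in\I}(1+r-\rho)^{1/4}e^{H_\rho(t)}.
\]
Then $\Lambda_r$ is non-decreasing, and almost surely
\[
\mathcal E_f(y_r)\asymp\Lambda_r,\qquad \max_{2\le y\le y_r}|F_y(1/2)|\asymp e^{G_r^*}.
\]

Interpolating by independent Brownian bridges, we obtain a Brownian motion $B$ with $G_r(0)=B(\frac12\sum_{p\le y_r}1/p)$. By Mertens' theorem and the usual bound for Brownian increments, almost surely
\begin{equation}\label{e:BM}
G_r(0)=B(r/2)+O\bigl(\sqrt{\log(2+r)}\bigr).
\end{equation}
Let $B^*(T)=\max_{[0,T]}B$. Since $\p(B^*(2^k)\le2^{(k+1)/3})\ll2^{-k/6}$, almost surely for large $T$ and $r$ we have
\begin{equation}\label{e:big}
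B^*(T)\ge T^{1/3},\qquad\Lambda_r\ge e^{G_r^*}\ge\exp(r^{1/4}).
\end{equation}

For $0\le a\le b$, $0\le\sigma\le2$ and $|t|\le1$, the prime number theorem gives
\begin{equation}\label{e:pnt}
\sum_{y_a<p\le y_b}\frac{\cos(t\log p)}{p^{1+\sigma}}=\int_{e^a}^{e^b}\cos(tv)e^{-\sigma v}\,\frac{dv}v+O(e^{-a}).
\end{equation}
Consequently, for $|s-t|\le1$,
\begin{gather}
\cov(G_a(s),G_b(t))=\tfrac12\min\Bigl(a,b,\log\frac1{|s-t|}\Bigr)+O(1),\label{e:cov1}\\
\cov\bigl(G_b(s)-G_a(s),\,G_b(t)-G_a(t)\bigr)=
\begin{cases}(b-a)/2+O(e^{-a})&\text{if }s=t,\\ O(e^{-a}/|s-t|)&\text{if }s\ne t.\end{cases}\label{e:cov2}
\end{gather}

If $Z$ belongs to a centred Gaussian family, \emph{tilting by $Z$} means passing to the measure $e^Z\,d\p/\E e^Z$. This preserves covariances and gives each member $Y$ of the family the mean $\cov(Y,Z)$. We also need the standard ballot bound (compare \cite[Probability Result 1]{HarperLow}).

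\begin{probres}\label{ballot}
Let $S_0=0,S_1,S_2,\dots$ be a walk with independent centred Gaussian steps of variance $\asymp1$. Then $\p(\max_{i\le n}S_i\le h)\ll h/\sqrt{1+n}$ for $h\ge1$.
\end{probres}

\subsection{Regularity near the peaks}
For $i\ge3$ put
\[
i'=\lfloor i-2\log_2i\rfloor,\qquad\sigma_i=e^{-i'},\qquad\Gamma_i=e^{-i}\mathbb Z\cap\I.
\]
Thus $\sigma_i$ is non-increasing and $(\log i)^2\le\sigma_ie^i\le e(\log i)^2$. Let $\theta_i$ be the least maximiser of $H_i$ on $\Gamma_i$, and set
\[
\omega_i(t)=|G_\infty^{\sigma_i}(t)-G_i(t)|+\sup_{|r-i|\le1,\ |s-t|\le e^{-i}}|G_r(s)-G_i(t)|.
\]

\begin{lemma}\label{L:peak}
The following hold almost surely.
\begin{enumerate}
\item[(i)] We have $\sup_{t\in\I}|G_r(t)|\ll1+r^2$, and $\omega_i(0)\le(\log i)^{2/3}$ for large $i$.
\item[(ii)] For each large $n$ there is $k\in[3,n]$ with $\omega_k(\theta_k)\le(\log n)^{2/3}$ and
\[
\Lambda_{n+1}\ll e^{(\log n)^{2/3}}(1+n-k)^{1/4}e^{H_k(\theta_k)}.
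\]
In particular $\Lambda_{n+1}\le n^{o(1)}\Lambda_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first term of $\omega_i(t)$ is the modulus of a Gaussian of variance $O(\log_2i)$. The second is a supremum of Gaussians of bounded variance. It is at most
\[
\sup_{|r-i|\le1}|G_r(t)-G_i(t)|+\int_{|s-t|\le e^{-i}}\sup_{r\le i+1}|G_r'(s)|\,ds,
\]
which has bounded mean by Doob's inequality, as $\var G_{i+1}'(s)\ll e^{2i}$. Gaussian concentration therefore gives
\begin{equation}\label{e:omega}
\p(\omega_i(t)>z)\ll\exp(-cz^2/\log_2i)
\end{equation}
for some $c>0$. Part (i) follows by Borel--Cantelli, using also $\var G_i(t)\ll i$ and $|\Gamma_i|\ll e^i$.

We claim that almost surely, for large $i$ and all $t\in\Gamma_i$,
\begin{equation}\label{e:claim}
H_i(t)+\omega_i(t)\ge G_i^*-\log i\quad\Longrightarrow\quad\omega_i(t)\le(\log i)^{2/3}.
\end{equation}
By (i) we may suppose that $e^{-k-1}<|t|\le e^{-k}$ with $0\le k\le i$, and then $G_k(t)\le G_i^*+O((\log i)^{2/3})$. So a failure of \eqref{e:claim} at a large $i$ implies
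\[
G_i(t)-G_k(t)+\omega_i(t)\ge i-k-2\log i\quad\text{and}\quad\omega_i(t)>(\log i)^{2/3}.
\]
Tilting by $Z=2(G_i(t)-G_k(t))$ shifts each Gaussian occurring in $\omega_i(t)$ by $O(\log_2i)$, by \eqref{e:pnt} and \eqref{e:cov1}. Also $\E e^Z\ll e^{i-k}$. By \eqref{e:omega}, the displayed event has probability at most
\[
i^4e^{-2(i-k)}\,\E\bigl[e^{Z+2\omega_i(t)}\one_{\omega_i(t)>(\log i)^{2/3}}\bigr]\ll e^{k-i}i^{-3}.
\]
There are $O(e^{i-k})$ points $t$ for each $k$, so the claim follows from Borel--Cantelli.

Now choose $r\le n+1$ and $s\in\I$ with $(2+n-r)^{1/4}e^{H_r(s)}\ge\Lambda_{n+1}/2$. Then $H_r(s)\ge G_r^*-\log2$, and $r\to\infty$ with $n$ by \eqref{e:big}. Let $k=\min(\lfloor r\rfloor,n)$ and take $t\in\Gamma_k$ within $e^{-k}$ of $s$. Since $H_k(t)+\omega_k(t)\ge H_r(s)-\log2$, the claim applies to $t$ and gives
\[
H_k(\theta_k)\ge H_k(t)\ge H_r(s)-\log2-(\log k)^{2/3}.
\]
Hence the claim applies to $\theta_k$ as well, and (ii) follows.
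\end{proof}

\subsection{The mean square away from a few intervals}
For $E\subset\I$ let
\[
\mu_j(E)=e^{-j}\int_E\frac{|F_{y_j}(1/2+\ii t)|^2}{(e^{-j}+|t|)^2}\,dt,\qquad\widetilde\mu_j(E)=\int_Ee^{j+2H_j(t)}\,dt.
\]
By \eqref{e:couple}, these measures are almost surely comparable, uniformly in $j$.

\begin{proposition}\label{P:trim}
Let $\eps>0$. For integers $1\le d\le j$ there are $\F_j$-measurable sets $U_{j,d}$, each a union of at most $Q(\eps)$ intervals of length $e^{d-j}$, such that almost surely, uniformly in $j$ and $d$,
\[
\mu_j(\I\setminus U_{j,d})\ll j^\eps\Lambda_j^2/d.
\]
\end{proposition}

\begin{proof}
Fix an integer $q\ge5/\eps$, and put $J=j-\lfloor d/2\rfloor$ and $t_0=0$. Let $\mathcal T$ be the set of $(t_1,\dots,t_q)\in\I^q$ with $|t_a-t_b|\ge e^{d-j}$ for all $0\le a<b\le q$. We shall prove that
\begin{equation}\label{e:moment}
\E\bigl[e^{-2qH_J^*}\,\widetilde\mu_j^{\otimes q}(\mathcal T)\bigr]\ll j^2d^{-q/2}.
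\end{equation}
Granting this, Markov's inequality and Borel--Cantelli show that almost surely $\widetilde\mu_j^{\otimes q}(\mathcal T)\le\eta^q$ for all large $j$ and all $d$, where
\[
\eta=j^\eps e^{2H_J^*}d^{-1/2}\ll j^\eps\Lambda_j^2/d.
\]
If every union of $q$ intervals of length $2e^{d-j}$ left mass greater than $\eta$ uncovered, then choosing $t_1,\dots,t_q$ in turn would give $\widetilde\mu_j^{\otimes q}(\mathcal T)>\eta^q$. So some such union leaves mass at most $\eta$. It therefore suffices to let $U_{j,d}$ minimise $\mu_j(\I\setminus U)$ over unions $U$ of at most $3q$ intervals of the grid $e^{d-j}\mathbb Z$, with ties broken by a fixed rule. We prove \eqref{e:moment} in four steps.

\emph{The tree.} Fix a tuple in $\mathcal T$. For $a\ge1$, move from $t_a$ towards $0$. Define the integer $r_a\in[0,j-d]$ by requiring the distance to the first other point $t_b$ met to lie in $(e^{-r_a-1},e^{-r_a}]$. Put $r_0=0$. Let $\pi(a)$ be the index $b$ of the first point met for which $r_b<r_a$ or $b=0$. Then $\pi$ is the parent map of a tree rooted at $0$, and
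\begin{equation}\label{e:tree}
|t_a|\gg e^{-r_a},\qquad|t_a-t_{\pi(a)}|\le qe^{-r_a},\qquad|t_a-t_b|\gg e^{-\max(r_a,r_b)}
\end{equation}
for $a\ge1$ and $b\ne a$. The tuples for which the order of $t_0,\dots,t_q$ and the numbers $r_a$ are prescribed have volume at most $\prod_{a\ge1}e^{-r_a}$, and they all have the same $\pi$.

\emph{The tilt.} For $a\ge1$ and $i\ge r_a$, the first bound in \eqref{e:tree} gives
\begin{equation}\label{e:branch}
H_i(t_a)-H_{r_a}(t_a)=G_i(t_a)-G_{r_a}(t_a)-(i-r_a)+O(1).
\end{equation}
Let $Z=2\sum_{a\ge1}(G_j(t_a)-G_{r_a}(t_a))$. By \eqref{e:cov2} and \eqref{e:tree}, $\E e^Z\asymp\prod_{a\ge1}e^{j-r_a}$, so
\[
\prod_{a\ge1}e^{j+2H_j(t_a)}\asymp\frac{e^Z}{\E e^Z}\prod_{a\ge1}e^{r_a+2H_{r_a}(t_a)}.
\]
Write $\widetilde\p$ for the measure tilted by $Z$. Since $H_{r_a}(t_a)\le H_J^*$, the left side of \eqref{e:moment} is
\begin{equation}\label{e:tilted}
\ll j^{-q}+\sum\ \sup\ \widetilde\p\bigl(H_{r_a}(t_a)\ge H_J^*-q\log j\text{ for }1\le a\le q\bigr).
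\end{equation}
Here the sum is over orders and vectors $(r_a)$, and the supremum is over the corresponding tuples.

\emph{Decoupling the branches.} Work under $\widetilde\p$. For $0\le a\le q$, the walk $H_i(t_a)-H_{r_a}(t_a)$, $r_a\le i\le J$, has mean $O(1)$ at all times, by \eqref{e:cov2}, \eqref{e:tree} and \eqref{e:branch}. The centred steps of these walks from $i-1$ to $i$ form a Gaussian vector indexed by the $a$ with $r_a<i$, and these vectors are independent. The $i$th has covariance matrix
\[
\Sigma_i=\tfrac12\mathrm{Id}+O(e^{\rho(i)-i}),\qquad\rho(i)=\max\{r_a:r_a<i\}.
\]
Represent it as $\Sigma_i^{1/2}N_i$ with independent standard Gaussian vectors $N_i$. We have $\sum_i\|\Sigma_i^{1/2}-2^{-1/2}\mathrm{Id}\|\ll1$. Moreover $H_{r_a}(t_a)-H_{r_a}(t_{\pi(a)})$ has bounded mean and variance, by \eqref{e:cov1} and \eqref{e:tree}. Hence there are \emph{independent} walks $S_a(i)$, $r_a\le i\le J$, with $N(0,1/2)$ steps, such that outside an event of probability $O(j^{-2q})$,
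\begin{gather*}
H_i(t_a)-H_{r_a}(t_a)=S_a(i)+O(\log j)\qquad(a\ge0),\\
H_{r_a}(t_a)-H_{r_a}(t_{\pi(a)})\ll\log j\qquad(a\ge1).
\end{gather*}

\emph{Counting.} For each $a\ge1$, mark the time $r_a$ on both $S_a$ and $S_{\pi(a)}$. Every walk receives a mark, so there are $2q-(q+1)=q-1$ gaps between consecutive marks, of lengths $l_1,\dots,l_{q-1}\ge0$, say. Off the exceptional event, the event in \eqref{e:tilted} forces each walk to be within $O(\log j)$ of its maximum at each of its marks. Apply Probability Result \ref{ballot} forwards on the first half of each gap and backwards on the second half. Apply it also to the stretch after the last mark of each walk, which has length at least $d/2$. The probability in \eqref{e:tilted} is then
\[
\ll j^{-2q}+(\log j)^{3q}\,d^{-q/2}\prod_{h<q}(1+l_h)^{-1}.
\]
There are $O(1)$ choices for $\pi$ and for the relative order of the $r_a$. Given these, $(r_a)$ is determined by the gap lengths and the first mark on $S_0$. Summing gives $O(j(\log j)^{4q}d^{-q/2})$, which proves \eqref{e:moment}.
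\end{proof}

\subsection{Adding one block of primes}
Let $w_L$ be the probability density $w_L(v)=\frac1{2L}(1+|v|/L)^{-2}$.

\begin{ha}\label{ha}
Let $T$ be the Fourier transform of an integrable function supported in an interval of length $1/L$. There is an absolute $C$ such that, for $\beta\ge1$ and $u\in\R$,
\[
|T(u)|^\beta\le C^\beta\int|T(v)|^\beta w_L(u-v)\,dv.
\]
\end{ha}

Indeed, $T$ is unchanged by convolution with a modulated dilate of a fixed Schwartz function. That kernel is $O(w_L)$, and Jensen's inequality finishes the proof.

We also use \cite[Lemma 9]{AHZ}, restated as \cite[Lemma 1]{Hardy}. For a positive integer $q$, with $\tau_q$ the $q$-fold divisor function, it gives
\begin{equation}\label{e:hyper}
\Bigl\|\sum_\nu b_\nu f(\nu)\Bigr\|_{2q}^2\le\sum_\nu\tau_q(\nu)|b_\nu|^2
\end{equation}
for finite sums, and hence for absolutely convergent ones.

\begin{lemma}\label{L:block}
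Let $\eps>0$ and let $1\le d\le j$ be integers. Let $a(t)$ be a bounded $\F_j$-measurable random function, supported in a subinterval of $\I$ of length at most $e^{d-j}$. Put
\[
T_y(u)=\int F_y(1/2+\ii t)a(t)e^{\ii tu}\,dt,\qquad V=e^{-j}\int|F_{y_j}(1/2+\ii t)a(t)|^2\,dt.
\]
Then
\[
\p\Bigl(\sup_{|u|\le j^3e^j}|T_{y_{j+1}}(u)-T_{y_j}(u)|^2>j^\eps dV\Bigr)\ll j^{-2}.
\]
\end{lemma}

\begin{proof}
We condition on $\F_j$ throughout, and may assume $V>0$. For $y_j\le y\le y_{j+1}$ we have
\[
T_y(v)=\sum_{p\mid\nu\,\Rightarrow\,y_j<p\le y}\frac{f(\nu)}{\sqrt\nu}\,T_{y_j}(v-\log\nu),
\]
which is a martingale in $y$. Let $T^*(v)$ be its maximum modulus over this range, and let $W=e^{-j}\int T^*(v)^2\,dv$. By the inequalities of Minkowski and Doob, \eqref{e:hyper}, and Plancherel's theorem,
\[
\|W\|_q\le4e^{-j}\int\|T_{y_{j+1}}(v)\|_{2q}^2\,dv\le8\pi V\prod_{y_j<p\le y_{j+1}}\Bigl(1-\frac1p\Bigr)^{-q}\ll V.
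\]
Taking $q\ge4/\eps$, the event $\mathcal A=\{W\le j^{\eps/2}V\}$ has probability $1-O(j^{-2})$.

The jump of $T_y(u)$ at a prime $p$ has modulus at most
\[
c_p(u)=\sum_{k\ge1}p^{-k/2}|T_{p-1}(u-k\log p)|,
\]
which depends only on the earlier primes. By Cauchy--Schwarz and Harmonic Analysis Result \ref{ha},
\[
\sum_{y_j<p\le y_{j+1}}c_p(u)^2\ll\int T^*(v)^2\sum_{p>y_j}\sum_{k\ge1}\frac{k^2}{p^k}\,w_1(u-v-k\log p)\,dv\ll W.
\]
Here we used $\sum_{z<\log p\le z+1}1/p\ll1/z$, and that the terms with $k\ge2$ total $O(1/y_j)$. Write $D=T_{y_{j+1}}-T_{y_j}$. Stop the martingale just before $\sum c_p(u)^2$ exceeds a large constant times $j^{\eps/2}V$. This has no effect on $\mathcal A$, so the Azuma--Hoeffding inequality with predictable bounds gives
\[
\E\bigl[|D(u)|^{2N}\one_{\mathcal A}\bigr]\le(C_1Nj^{\eps/2}V)^N\qquad(u\in\R,\ N\ge1).
\]
Now apply Harmonic Analysis Result \ref{ha} to $D$ with $L=e^{j-d}$. Since $\int\sup_{|u|\le j^3e^j}w_L(u-v)\,dv=1+j^3e^d$, we obtain
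\[
\E\Bigl[\one_{\mathcal A}\sup_{|u|\le j^3e^j}|D(u)|^{2N}\Bigr]\le2j^3e^d(C_2Nj^{\eps/2}V)^N.
\]
Markov's inequality with $N=d+\lceil\log j\rceil\ll d\log j$ completes the proof.
\end{proof}

\subsection{Completing the upper bound}
Fix a smooth even function $\varphi$ supported in $\I$, with $\varphi(0)=1$. Write $\varphi(t)=\int\kappa(h)e^{-\ii th}\,dh$, where $\kappa$ is a Schwartz function. Let $m_j(u)$ be the part of the sum $m(u)$ coming from $y_j$-smooth integers. For $u\ge0$ define
\[
A_j(u)=\int\kappa(h)\bigl(m_j(u-h)-m_j(-u-h)\bigr)\,dh=\frac1\pi\int F_{y_j}(1/2+\ii t)\varphi(t)\frac{\sin tu}t\,dt.
\]
The second equality is termwise Fourier inversion. Put $n_0=n-\lceil2\log n\rceil$. We claim that almost surely, for large $n$ and all integers $u\in[e^{n-2},e^{n-1}]$,
\begin{equation}\label{e:ends}
A_n(u)=m(u)+O(n),\qquad A_{n_0}(u)=F_{y_{n_0}}(1/2)+O(1).
\end{equation}
Move the two main terms inside the $h$-integral, using $\int\kappa=1$. All the sums involved have first absolute moment $O(e^{n/2})$, so the range $|h|>e^{n-3}$ contributes $O(e^{-2n})$ in mean. In the remaining range $m_j(-u-h)=0$ and $m_n(u-h)=m(u-h)$, to which we apply \eqref{e:lip}. There also, by Rankin's trick,
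\[
\E|F_{y_{n_0}}(1/2)-m_{n_0}(u-h)|^2\ll e^n\exp(-e^{n-3-n_0})\ll e^{-4n}.
\]
Markov's inequality, a union bound over $u$ and Borel--Cantelli give \eqref{e:ends}.

We next bound $A_{j+1}(u)-A_j(u)$ for $0\le u\le j^3e^j$. The range $|t|\le e^{-j}$ contributes
\[
\ll\Lambda_{j+1}\int_0^{e^{-j}}\min(u,1/t)\,dt\ll\Lambda_{j+1}\log j.
\]
For the other frequencies, let $\eps=1/N$ with $N$ a fixed positive integer, and put $d_h=\lceil j^{1-h\eps}\rceil$ for $0\le h\le N$. Set
\[
U_0=\I,\qquad U_h=U_{j,d_h}\quad(1\le h\le N),\qquad U_{N+1}=\emptyset.
\]
Every $t\in\I$ lies in some $U_h\setminus U_{h+1}$. So $\{e^{-j}<|t|\le1/2\}$ splits into boundedly many $\F_j$-measurable sets $E$, each of which, for some $h$, lies in an interval of length $e^{d_h-j}$ and avoids $U_{h+1}$. For all of them, almost surely,
\[
d_h\,\mu_j(E)\ll j^{2\eps}\Lambda_j^2.
\]
When $h<N$ this follows from Proposition \ref{P:trim}. When $h=N$ it holds because $d_N=1$ and $\mu_j$ has density $O(e^j\Lambda_j^2)$.

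Apply Lemma \ref{L:block} with $a(t)=\one_E(t)\varphi(t)/t$, for which $V\ll\mu_j(E)$. By Borel--Cantelli, almost surely
\[
\sup_{0\le u\le j^3e^j}|A_{j+1}(u)-A_j(u)|\ll j^{3\eps/2}\Lambda_{j+1}.
\]
Sum this over $n_0\le j<n$, where $j^3e^j\ge e^{n-1}$. With \eqref{e:ends}, \eqref{e:lip} and \eqref{e:big}, we get $m(u)\ll n^{2\eps}\Lambda_n$ for all real $u\in[e^{n-2},e^{n-1}]$. As $\eps$ is arbitrarily small, Lemma \ref{L:peak}(ii) shows that almost surely
\begin{equation}\label{e:upper}
m^*(e^r)\le r^{o(1)}\Lambda_r.
\end{equation}
This is the upper bound in Theorem \ref{T:2}.

\section{Lower bound}

\subsection{A lower tail estimate}
In this subsection and the next, $1\le k<j$ and $\sigma=e^{-j}$. Put
\[
X_r=G_r^\sigma-G_k^\sigma\quad(r=k,\dots,j-1),\qquad X_j=G_\infty^\sigma-G_k^\sigma.
\]
These fields have independent increments in $r$. By \eqref{e:pnt}, the covariance $C_{a,b}(s,t)$ of $X_b-X_a$ satisfies
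\begin{equation}\label{e:covX}
C_{a,b}(t,t)=\frac{b-a}2+O(1),\qquad C_{a,b}(s,t)\ll\frac{e^{-a}}{|s-t|}\qquad(s,t\in\I).
\end{equation}

\begin{lemma}\label{L:tail}
Let $k\le a<b\le j$ be integers with $D=b-a$ sufficiently large, and let $Y=X_b-X_a$. Let $1/2\le\gamma\le1$ and $R\ge D^{20}$, and let $S\subset\I$ have measure $|S|\ge Re^{-a}$. With probability at least $1-\exp(-R^{1/5})$,
\[
\frac1{|S|}\int_Se^{2\gamma Y(t)-\gamma^2D}\,\one_{|Y(t)-\gamma D|\le2D^{2/3}}\,dt\ge\frac c{\sqrt D},
\]
where $c>0$ is absolute.
\end{lemma}

\begin{proof}
Write $Y_r=X_r-X_a$ and $C=C_{a,b}$. Let $E_t$ be the event that
\[
Y_r(t)\le2\gamma\var Y_r(t)+1\quad(r=a,\dots,b)\qquad\text{and}\qquad|Y(t)-\gamma D|\le D^{2/3}.
\]
Put $\rho(t)=e^{2\gamma Y(t)-\gamma^2D}\one_{E_t}$, and let $\mu$ be the measure $\rho(t)\,dt/|S|$ on $S$.

After tilting by $2\gamma Y(t)$, the sequence $Y_r(t)-2\gamma\var Y_r(t)$ is a Brownian motion sampled at times up to $D/2+O(1)$. The first condition in $E_t$ then has probability $\gg D^{-1/2}$, by the reflection principle. The second fails with probability $O(D^{-1})$. Hence $\E\mu(S)\ge2c_1D^{-1/2}$ for some $c_1>0$.

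Given $s\ne t$, let $r$ be the integer in $[a,b]$ nearest to $\log(1/|s-t|)$. Then $C_{r,b}(s,t)\ll1$. Using the bound on $Y_r(s)$ in $E_s$, together with \eqref{e:covX}, we find that
\[
\E\rho(s)\rho(t)\ll e^{2\gamma^2(r-a)-2\gamma^2D}\,\E e^{2\gamma(Y(s)-Y_r(s))+2\gamma Y(t)}\ll e^{\gamma^2(r-a)}\le e^{r-a}.
\]
For fixed $t$ and $r>a$, the corresponding $s$ form a proportion $O(e^{a-r}/R)$ of $S$. When $r=a$ we have $|s-t|\gg e^{-a}$. Therefore $\E\mu(S)^2\ll1+D/R\ll1$, and
\[
\E\iint C(s,t)^2\,d\mu\,d\mu\ll\frac{D^3}R+\frac{e^a}R\int_{|v|\gg e^{-a}}\frac{e^{-2a}}{v^2}\,dv\ll\frac{D^3}R.
\]
By the Paley--Zygmund and Markov inequalities, the event
\[
\mathcal A=\Bigl\{\mu(S)\ge c_1D^{-1/2},\ \iint C^2\,d\mu\,d\mu\le D^5/R\Bigr\}
\]
has probability $\gg1/D$.

Write $Y(t)=\langle\xi,v(t)\rangle$, where $\xi$ lists the normalised real and imaginary parts of the $g_p$, and $v(t)\in\ell^2$ satisfies $\langle v(s),v(t)\rangle=C(s,t)$. Let $\Phi$ be the standard normal distribution function. The Gaussian isoperimetric inequality \cite[Chapter 1]{LT} states that $\xi$ lies within $\ell^2$-distance $h$ of $\mathcal A$ with probability at least $\Phi(\Phi^{-1}(\p(\mathcal A))+h)$. So with probability at least $1-\exp(-R^{1/5})$ we can write $\xi=\xi'+z$, with $\xi'\in\mathcal A$ and $\|z\|_2\le R^{1/8}$.

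Let $\rho'$ and $\mu'$ be formed from $\xi'$. Cauchy--Schwarz in $\ell^2\otimes\ell^2$ gives
\[
\int\langle z,v(t)\rangle^2\,d\mu'(t)\le\|z\|_2^2\Bigl(\iint C^2\,d\mu'\,d\mu'\Bigr)^{1/2}\le R^{-1/4}D^{5/2}\le D^{-5/2}.
\]
Hence $|\langle z,v(t)\rangle|\le1$ on a set of $\mu'$-measure at least $\frac12c_1D^{-1/2}$. On that set the integrand in the lemma is at least $e^{-2}\rho'(t)$, and the result follows.
\end{proof}

\subsection{Many mean squares at once}
We apply Lemma \ref{L:tail} twice. The first application supplies enough starting points for the second to survive a union bound of exponential size.

\begin{proposition}\label{P:many}
Let $n$ be large and $\lambda=\log n$, and suppose that $k+\lambda^2\le j\le n$. Let $I\subset\I$ be an interval of length $e^{-k}$, and let $\mathcal H$ be a set of at most $e^n$ numbers, each at least $e^{k+\lambda^2}$. With probability $1-O(n^{-10})$, every $h\in\mathcal H$ satisfies
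\[
\int_{t\in I,\ \cos ht\le0}e^{2X_j(t)}\,dt\ge\exp(-\lambda^{9/10})\,\frac{e^{j-2k}}{\sqrt{j-k}}.
\]
\end{proposition}

\begin{proof}
Put
\[
K=\lfloor\lambda^{5/4}\rfloor,\qquad a=k+\lfloor\lambda^{1/2}\rfloor,\qquad b=a+K,\qquad\gamma=1-\lambda^{-1/5}.
\]
We discard boundedly many events of probability $O(n^{-10})$. For $r\in\{a,b\}$, integrating $X_r''$ shows that $\E\sup_I|X_r'|\ll e^{2r-k}$, so we may assume $\sup_I|X_r'|\le n^{10}e^{2r-k}$. Gaussian tail bounds at $n^{11}$ equally spaced points then allow us to assume $\sup_I|X_a|\le\lambda^{4/5}$. By Lemma \ref{L:tail} with $S=I$ and $R=e^{a-k}$, we may also assume that
\[
S_0=\{t\in I:X_b(t)-X_a(t)\ge\gamma K-2K^{2/3}\}
\]
has measure at least $\exp(-k-\gamma^2K-O(\lambda^{5/6}))$.

Cut $I$ into $\lceil e^{3K}\rceil$ equal intervals. On each of them $X_b$ varies by at most $1$, while $\cos ht$ runs through many periods. Take the union of those that meet $S_0$, and let $S(h)$ be the part of it where $\cos ht\le0$. Then
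\[
|S(h)|\ge|S_0|/3\ge n^{20}e^{-b},\qquad X_b\ge\gamma K-O(\lambda^{5/6})\ \text{ on }S(h),
\]
where we used $(1-\gamma^2)K\gg\lambda^{21/20}$.

Condition on $g_p$ for $p\le y_b$, which fixes the sets $S(h)$. Apply Lemma \ref{L:tail} to $X_j-X_b$ on $S(h)$, with $R=n^{20}$ and with $1$ in place of $\gamma$. Outside an event of probability at most $e^n\exp(-n^4)$, every $h\in\mathcal H$ satisfies
\[
\int_{S(h)}e^{2X_j}\,dt\gg e^{2\gamma K-O(\lambda^{5/6})}\,|S(h)|\,\frac{e^{j-b}}{\sqrt{j-b}}\ge e^{-(1-\gamma)^2K-O(\lambda^{5/6})}\frac{e^{j-2k}}{\sqrt{j-k}}.
\]
Since $(1-\gamma)^2K\le\lambda^{17/20}$, this is sufficient.
\end{proof}

\subsection{Completing the lower bound}

\begin{probres}\label{sudakov}
There is an absolute $c_0>0$ with the following property. Let $v_1,\dots,v_N$, $N\ge2$, be finitely supported complex sequences indexed by primes. Suppose that $\|v_b-v_{b'}\|_2\ge\delta$ for $b\ne b'$, and that $\|v_b\|_\infty\le\delta/\sqrt{\log N}$. Then for all complex $z_1,\dots,z_N$,
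\[
\p\Bigl(\max_b\Bigl|z_b+\sum_pv_{b,p}f(p)\Bigr|\ge c_0\delta\sqrt{\log N}\Bigr)\ge c_0.
\]
\end{probres}

\begin{proof}
Talagrand's minoration \cite{Talagrand} (see also \cite[Section 2]{BL}) concerns $N$ real vectors $a_b$ that are $\delta$-separated in $\ell^2$ and bounded by $\beta$ in $\ell^\infty$. It states that, for independent random signs $\epsilon_p$,
\[
\E\max_b\sum_p\epsilon_pa_{b,p}\gg\min\bigl(\delta\sqrt{\log N},\,\delta^2/\beta\bigr).
\]
Replacing $f(p)$ by $f(p)(\epsilon_p+\ii\epsilon_p')/\sqrt2$ does not change its law. Condition on $f$ and take real parts. This shows that the vector $Y=(\sum_pv_{b,p}f(p))_b$ has $\E\|Y\|_\infty\gg\delta\sqrt{\log N}$, even conditionally. By Kahane's moment comparison \cite[Chapter 4]{LT} and Paley--Zygmund, $\|Y\|_\infty\gg\delta\sqrt{\log N}$ with probability $\gg1$. Finally, $Y$ is symmetric and $\|Y\|_\infty\le\max(\|z+Y\|_\infty,\|z-Y\|_\infty)$.
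\end{proof}

We record two almost sure consequences of \eqref{e:upper}. First, by analytic continuation from $\Re s>1/2$,
\begin{equation}\label{e:laplace}
F_\infty(1/2+s)=s\int_0^\infty m(u)e^{-su}\,du\qquad(\Re s>0).
\end{equation}
Second, with Lemma \ref{L:peak}(ii) it gives $m^*(e^{i+r+1})\le(i+r+1)^{r+2}\Lambda_i$ for large $i$ and all integers $r\ge0$. Since $\sigma_ie^{i+r}\ge e^r(\log i)^2$, we deduce that
\begin{equation}\label{e:decay}
m^*(u)e^{-\sigma_iu/2}\le i^{-10}\Lambda_i\qquad(u\ge e^i,\ i\text{ large}).
\end{equation}

Fix $\eps\in(0,1)$. Let $n$ be large, and let $k$ be given by Lemma \ref{L:peak}(ii). We shall show that almost surely
\begin{equation}\label{e:lower}
m^*(e^n)\ge n^{-\eps}\Lambda_n\qquad(n\text{ large}).
\end{equation}
As $\Lambda_{n+1}\le n^{o(1)}\Lambda_n$, this will complete the proof of Theorem \ref{T:2}.

\medskip
\emph{The case $n-k\le n^\eps$.} Take $s=\sigma_k+\ii\theta_k$ in \eqref{e:laplace}. Then $|s|\le\sigma_k(1+|\theta_k|e^k)$ and $\sigma_k\ge\sigma_n$. So \eqref{e:couple} and \eqref{e:decay} give
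\[
e^{H_k(\theta_k)-\omega_k(\theta_k)}\ll\sigma_k\int_0^\infty|m(u)|e^{-\sigma_ku}\,du\le m^*(e^n)+2n^{-10}\Lambda_n.
\]
The left side is at least $n^{-\eps/4-o(1)}\Lambda_n$, and \eqref{e:lower} follows.

\medskip
\emph{The case $n-k>n^\eps$.} We make the following construction for every $k\in[3,n-n^\eps)$. Put
\[
N=\lfloor e^{(n-k)/4}\rfloor,\qquad h_0=e^{k+(n-k)/4}.
\]
For each integer $i\in[(n+k)/2,\,n-2]$, consider the points $u_b=4e^i+bh_0$, $1\le b\le N$. They lie in $[4e^i,5e^i]$. Since $5<2e$,
\[
m(u_b)=m_{i+1}(u_b)+\sum_{y_{i+1}<p\le y_{i+2}}v_{b,p}f(p),\qquad v_{b,p}=\frac{m(u_b-\log p)}{\sqrt p},
\]
where $m_{i+1}(u_b)$ and $v_b$ are $\F_{i+1}$-measurable. Let $\delta_i=\min_{b\ne b'}\|v_b-v_{b'}\|_2$. Say that $i$ \emph{fails} if
\[
\max_b\|v_b\|_\infty\le\delta_i/\sqrt{\log N}\qquad\text{but}\qquad\max_b|m(u_b)|<c_0\delta_i\sqrt{\log N}.
\]
This event belongs to $\F_{i+2}$. By Probability Result \ref{sudakov}, its conditional probability given $\F_{i+1}$ is at most $1-c_0$. So all $i$ fail with probability at most $(1-c_0)^{n^\eps/3}$. By Borel--Cantelli, almost surely for large $n$ and every $k$, some $i$ does not fail.

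Next, let $I_k\subset\I$ be an interval of length $e^{-k}$ containing $\theta_k$, chosen as a function of $\theta_k$. It depends only on $g_p$ for $p\le y_k$. We may therefore apply Proposition \ref{P:many} conditionally, with $j=i'$ and $\mathcal H=\{h_0,2h_0,\dots,Nh_0\}$. Almost surely its conclusion holds for all large $n$ and all $k,i$ under consideration.

We now return to the $k$ of Lemma \ref{L:peak}(ii), and bound $\delta_i$ from below. Let $b>b'$, $h=(b-b')h_0$, $\sigma=\sigma_i$ and $\Delta(v)=m(v)-m(v-h)$. For each unit interval in $[0,e^i+1]$, the primes for which $u_b-\log p$ lies in that interval belong to $(y_{i+1},y_{i+2}]$ and have $\sum1/p\asymp e^{-i}$. Using \eqref{e:lip} and then \eqref{e:decay}, we get
\begin{align*}
\|v_b-v_{b'}\|_2^2&\ge ce^{-i}\int_0^{e^i}|\Delta(v)|^2\,dv-O(n^2)\\
&\ge ce^{-i}\int_0^\infty|\Delta(v)|^2e^{-2\sigma v}\,dv-O(n^2+n^{-10}\Lambda_n^2).
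\end{align*}
By \eqref{e:laplace} and Plancherel's theorem, the last integral equals
\[
\frac1{2\pi}\int_\R\frac{|F_\infty(1/2+\sigma+\ii t)|^2}{|\sigma+\ii t|^2}\,\bigl|1-e^{-h(\sigma+\ii t)}\bigr|^2\,dt.
\]
Keep only those $t\in I_k$ with $\cos ht\le0$. For these the last factor is at least $1$, and $|\sigma+\ii t|\le2e^{-k}(1+|\theta_k|e^k)$. Abel summation and Lemma \ref{L:peak}(i) give $G_k^\sigma(t)-G_k(t)\ll\sigma e^kk^2\ll1$. So by \eqref{e:couple} the integrand is
\[
\gg\exp\bigl(2k+2H_k(\theta_k)-2\omega_k(\theta_k)+2X_{i'}(t)\bigr).
\]
Proposition \ref{P:many} and $e^{i'-i}\gg(\log n)^{-2}$ now give
\[
\delta_i^2\ge n^{-o(1)}\frac{e^{2H_k(\theta_k)}}{\sqrt{n-k}}-O(n^2+n^{-10}\Lambda_n^2)\ge n^{-o(1)}\frac{\Lambda_n^2}{n-k},
\]
where the last step uses Lemma \ref{L:peak}(ii) and \eqref{e:big}. On the other hand, $\|v_b\|_\infty\le y_{i+1}^{-1/2}n\Lambda_n$ by \eqref{e:upper}, which is less than $\delta_i/\sqrt{\log N}$. Choosing an $i$ that does not fail, we conclude that
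\[
m^*(e^n)\ge c_0\delta_i\sqrt{\log N}\ge n^{-o(1)}\Lambda_n.
\]
This proves \eqref{e:lower}, and with it Theorem \ref{T:2}.\qed

\section{The central value and the integral test}\label{s:final}

\subsection{Proof of Theorem \ref{T:3}}
By Theorem \ref{T:2}, we must compare $\Lambda_r$ with $e^{G_r^*}$. As $\Lambda_r\ge e^{G_r^*}$, we have $\liminf R_f\ge0$ almost surely.

We first separate the walk at $t=0$ from the rest of the field. Put $W_k=G_k(0)$ and $W_n^*=\max_{k\le n}W_k\le G_n^*$. Let $\xi_l=G_l-G_{l-1}$, and let $\rho_l(t)$ be the correlation of $\xi_l(t)$ and $\xi_l(0)$. For $i\ge k\ge0$ and $t\in J_k=\{t\in\I:e^{-k-1}<|t|\le e^{-k}\}$, define
\[
\widetilde G_{k,i}(t)=\sum_{k<l\le i}\bigl(\xi_l(t)-\rho_l(t)\xi_l(0)\bigr),\qquad
Z_k=\sup_{i\ge k}\,e^k\int_{J_k}e^{2\widetilde G_{k,i}(t)-2\var\widetilde G_{k,i}(t)}\,dt.
\]
The Gaussians $\widetilde G_{k,i}(t)$ are uncorrelated with the walk, so the sequence $(Z_k)$ is independent of $(W_k)$. Each $Z_k$ is the supremum of a non-negative martingale of mean at most $2$. Hence
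\begin{equation}\label{e:Z}
\p(Z_k>z)\le2/z,\qquad\text{and almost surely}\quad Z_k\ll1+k^2.
\end{equation}

By \eqref{e:cov2}, $\rho_l(t)\ll e^{k-l}$ on $J_k$, and so $2\var\widetilde G_{k,i}(t)=i-k+O(1)$. By Lemma \ref{L:peak}(i), almost surely
\[
G_i(t)=W_k+\widetilde G_{k,i}(t)+O\bigl((\log n)^{2/3}\bigr)\qquad(k\le i\le n,\ t\in J_k).
\]
Let $i$ be the index supplied by Lemma \ref{L:peak}(ii). If $\theta_i=0$, then $H_i(\theta_i)=W_i$. Otherwise $\theta_i\in J_k$ for some $k\le i$. The points of $J_k$ within $e^{-i}$ of $\theta_i$ have measure $\gg e^{-i}$, and integrating over them gives $e^{2H_i(\theta_i)}\le n^{o(1)}e^{2W_k}Z_k$. In both cases
\begin{equation}\label{e:split}
\Lambda_{n+1}^2\le n^{o(1)}\max_{0\le k\le n}\,(1+n-k)^{1/2}e^{2W_k}(1+Z_k).
\end{equation}

\emph{The upper limit.} Fix $\eps>0$. Let $L$ be a large power of $2$, and let $L/2\le n\le L$. Suppose that the $k$th term of the maximum in \eqref{e:split} exceeds $L^{1/2+\eps}e^{2W_n^*}$. Let $d$ be the power of $2$ with $d\le1+n-k<2d$. Using $Z_k\ll L^2$, we find that
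\[
Z_k>\frac{L^{1/2+\eps}}{2\sqrt d}\qquad\text{and}\qquad W_l-W_k\le\log L\quad(0\le l<k+d).
\]
This event does not involve $n$. Use independence, \eqref{e:Z}, and Probability Result \ref{ballot} on either side of $k$. Its probability is
\[
\ll\frac{\sqrt d}{L^{1/2+\eps}}\cdot\frac{(\log L)^2}{\sqrt{(1+k)d}}.
\]
The sum over $k\le L$ and $d$ is $O(L^{-\eps}(\log L)^3)$, which is summable over $L$. Hence $\limsup R_f\le1/4$ almost surely.

By the arcsine law, with probability tending to $1$ the maximum of $B$ on $[0,r/2]$ is attained at a time $\rho/2$ with $r-\rho\ge r/\log r$. Use this $\rho$ and $t=0$ in the definition of $\Lambda_r$. By \eqref{e:BM} we get $\Lambda_r\ge r^{1/4-o(1)}e^{G_r^*}$. Thus $R_f(x)\to1/4$ in probability. The convergence is almost sure along a subsequence, so $\limsup R_f=1/4$ almost surely.

\emph{The lower limit.} Starting from any large time, wait until the first $\tau$ with $W_\tau=W_\tau^*$, which is almost surely finite. Put $n=\tau+\lfloor(\log\tau)^3\rfloor$. Given the walk up to time $\tau$, we have $W_n-W_\tau\ge2\log n$ with probability at least $1/3$. Repeating this from time $n$, we almost surely find infinitely many $n$ such that
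\[
W_k\le W_n-2\log n\qquad\text{for all }k\le n-(\log n)^3.
\]
For such $n$, these $k$ contribute $O(e^{2W_n})$ to the maximum in \eqref{e:split}, by \eqref{e:Z}.

Condition on the walk, and choose an infinite sequence of such $n$ with $\sum1/\log n<\infty$. By independence, \eqref{e:Z} and Borel--Cantelli, all but finitely many of them have $Z_k\le(\log n)^4$ for $n-(\log n)^3<k\le n$. Along this sequence $\Lambda_n\le n^{o(1)}e^{G_n^*}$. Therefore $\liminf R_f=0$ almost surely.\qed

\subsection{Proof of Theorem \ref{T:1}}
Write $T=\frac12\log_2x$ and $h(T)=\log\Psi(x)$. Theorem \ref{T:3} and \eqref{e:BM} give \eqref{e:strong} in the form
\begin{equation}\label{e:strong2}
|\log M_f^*(x)-B^*(T)|\le\log T\qquad\text{almost surely, for large }x.
\end{equation}
For real $c$, let $\mathcal B_c$ be the event that $B(T)+c\log(1+T)\le h(T)$ for all large $T$. The tail $\sigma$-algebra of $B$ is trivial, so $\p(\mathcal B_0)\in\{0,1\}$. The function $\log(1+T)$ has square-integrable derivative on $[0,\infty)$. By the Cameron--Martin theorem, adding a multiple of it to $B$ preserves null sets. Hence $\p(\mathcal B_c)=\p(\mathcal B_0)$ for all $c$.

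Suppose that this probability is $1$. Let $B$ attain its maximum on $[0,T]$ at $T'$. By \eqref{e:big} and $B(s)=o(s)$, we have $T'\ge T^{1/3}$ for large $T$. So on $\mathcal B_6$,
\[
B^*(T)\le h(T')-6\log T'\le h(T)-2\log T.
\]
Then \eqref{e:strong2} gives $M_f^*(x)\le\Psi(x)/T$ for large $x$.

Suppose instead that the probability is $0$. Then $\mathcal B_{-2}$ fails almost surely, and \eqref{e:strong2} gives $M_f^*(x)\ge T\Psi(x)$ for arbitrarily large $x$. Since $\Psi$ is non-decreasing, the locally bounded function $|M_f|/\Psi$ is unbounded, as required.

Finally, let $\phi$ be positive, continuous and non-decreasing. Kolmogorov's test (see \cite{IM,Revesz}) states that almost surely $B(T)\le\phi(T)\sqrt T$ for all large $T$ if and only if $\int^\infty\phi(T)e^{-\phi(T)^2/2}\,dT/T<\infty$. Taking $\phi(T)=\sqrt{2\psi(2T)}$ gives the second assertion.\qed

\end{document}
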